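# Peak reduction by minimum cuts, and Whitehead's problem in graph products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a peak-reduction theorem for graph products of arbitrary finitely generated groups. It treats partial conjugations, adjacent and non-adjacent transvections, and automorphisms of vertex groups together. As applications, we show that every graph product of torsion-free hyperbolic groups has solvable mixed Whitehead problem and finitely presented stabilizers. More generally, both properties pass from the vertex groups to the graph product under an indecomposability hypothesis. The method is to trim the two automorphisms in a peak along a single minimum cut.

## 1. Introduction

### 1.1 Background

Whitehead [W] used peak reduction to decide whether two tuples of conjugacy classes in a free group differ by an automorphism. McCool [Mc] used it to show that the stabilizer of such a tuple is finitely presented.

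These theorems have been extended in two directions. For torsion-free hyperbolic groups, the orbit problem was solved by Bogopolski–Ventura [BV] and Dahmani–Guirardel [DG], and stabilizers were studied by Guirardel–Levitt [GL]. For right-angled Artin groups, both theorems were proved by Day [D]. Collins and Zieschang [CZ] developed Whitehead's method for free products.

Given a finite simplicial graph $\Gamma$ with vertex set $V$ and nontrivial groups $G_v$, the *graph product* $G$ is obtained from the free product of the $G_v$ by making adjacent vertex groups commute. The goal of this paper is to bring the results above together in this setting.

### 1.2 Results

We begin with the applications. In the first two theorems, $G$ is any graph product of torsion-free hyperbolic groups.

**Theorem 1.1.** *There is an algorithm that takes finite tuples $W_1,\dots,W_k$ and $W_1',\dots,W_k'$ of elements of $G$ and decides whether some automorphism of $G$ sends each $W_i$ to a conjugate of $W_i'$.*

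**Theorem 1.2.** *Let $H_1,\dots,H_k\le G$ be finitely generated. The group of automorphisms that agree on each $H_i$ with some inner automorphism is finitely presented, and so is its image in $\operatorname{Out}(G)$.*

The general statement needs a few definitions. For a group $G$ and $k\geq 1$, an *arrow* is a triple $(i,g,j)$ with $g\in G$ and *base points* $i,j\in\{1,\dots,k\}$. A *list* is a finite sequence of arrows. Let $\mathbb A_k(G)$ be the group of transformations
$$(i,g,j)\mapsto (i,\;h_i^{-1}\varphi(g)h_j,\;j),\qquad \varphi\in\operatorname{Aut}(G),\quad h_1,\dots,h_k\in G.$$
Thus $\mathbb A_1(G)=\operatorname{Aut}(G)$. We consider two properties of a finitely generated group $G$.

* **(O)** It is decidable whether two given lists lie in the same $\mathbb A_k(G)$-orbit.
* **(S)** The stabilizer in $\mathbb A_k(G)$ of every list is finitely presented.

Call a group *admissible* if it is finitely generated and torsion-free, and either it is infinite cyclic, or it has trivial center and is not a graph product over any graph with at least two vertices.

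**Theorem 1.3.** *Let $G$ be a graph product of admissible groups. If all the vertex groups have (O), then so does $G$. The same holds for (S).*

This rests on a theorem that holds for all finitely generated vertex groups. In Section 2 we define a set of *moves* in $\mathbb A_k(G)$ and a finite group $P$ of symmetries. The length $|W|$ of a list is the sum of the word lengths of its entries.

**Theorem 1.4 (Peak reduction).** *Let $G$ be a graph product of finitely generated groups, let $W$ be a list, and let $\xi$ be a product of moves and symmetries. Then $\xi=\pi\gamma_r\cdots\gamma_1$, with $\pi\in P$ and each $\gamma_s$ a move, in such a way that the sequence $|\gamma_s\cdots\gamma_1W|$, $0\le s\le r$, strictly decreases, then is constant, then strictly increases. Any of the three phases may be empty.*

**Proposition 1.5.** *For a graph product of admissible groups, the moves and symmetries generate $\mathbb A_k(G)$.*

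**Example 1.6.** Let $\Gamma$ be the path $a,b,c,d$. Let $G_a$ be a one-ended torsion-free hyperbolic group with infinite abelianization, and let the other vertex groups be infinite cyclic. Automorphisms can multiply $d$ by $b$ or by $c$, conjugate $G_a$ by $c$, multiply $G_a$ by a homomorphism to $\langle b\rangle$, or act within $G_a$. The group is not hyperbolic, not a right-angled Artin group and not a free product, so none of the results in Section 1.1 applies.

Taking all vertex groups infinite cyclic recovers Day's solution of the orbit problem and the finite presentability of his stabilizers. We use his two propositions on integer matrices but not his peak-reduction theorem. Our gaps, conjugation relations and tie-breaking list are adapted from his paper. The cut formula for Whitehead automorphisms is classical [HL], and minimum cuts were used to minimize words in [RVW]. The new step is Lemma 6.4, which works for the word metric of any vertex group and requires no analysis of adjacent transvections.

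Abgrall [Ab] obtains higher finiteness properties for stabilizers in the untwisted automorphism group of a right-angled Artin group. Escalier and Horbez [EH] have recently studied isomorphisms and automorphisms of general graph products. We claim no novelty for Proposition 1.5, and prove it to keep the paper self-contained. That proof follows Laurence's strategy [L] and Genevois's use of maximal product subgroups [Ge].

The results have limits. Our algorithm is for a fixed $G$ and comes with no complexity bound. Unlike Day, we do not give a procedure for writing down the presentations. Vertex groups with torsion, and non-abelian ones with center, are covered by Theorem 1.4 but not by Theorem 1.3.

### 1.3 Organization of the paper

Section 2 defines the moves and states the main lemma. Section 3 reduces questions about moves at one vertex to questions about its vertex group. Section 4 deduces the theorems. We prove Proposition 1.5 in Section 5 and the main lemma in Section 6.

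## 2. Preliminaries

### 2.1 Words in graph products

We write $\operatorname{lk}v$ for the set of neighbors of $v$, and $\operatorname{st}v=\operatorname{lk}v\cup\{v\}$. For $\Theta\subseteq V$, the subgroup generated by the corresponding vertex groups is $G_\Theta$.

A vertex $v$ is *cyclic* if $G_v$ is infinite cyclic. We then also write $v$ for a generator, and the *letters* of $G_v$ are $v^{\pm1}$. At any other vertex, every nontrivial element is a letter. A word is *reduced* if one cannot, by commuting letters at adjacent vertices, bring together two letters at the same vertex whose product is trivial or a letter. Two reduced words for the same element differ by such commutations [Gr].

Identify isomorphic vertex groups once and for all. Choose finite symmetric generating sets not containing $1$, compatibly with these identifications, using $\{v^{\pm1}\}$ at cyclic vertices. Let $|g|_v$ be the total length of the letters at $v$ in a reduced word for $g$. Then $|g|=\sum_v|g|_v$. We extend this notation additively to lists.

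Vertices with equal stars may be merged, taking the direct product of their groups. So we may and do assume:

$(\ast)$ *If $a\neq b$ and $\operatorname{st}a=\operatorname{st}b$, then $G_a$ or $G_b$ has trivial center.*

For admissible vertex groups we arrange this by merging only cyclic vertices. Each vertex group is then free abelian or has trivial center.

### 2.2 Moves

Fix a vertex $a$. The *terminals at $a$* are:

* the base points $1,\dots,k$;
* two symbols $v^-,v^+$ for each component of $\Gamma\setminus\operatorname{st}a$ that is a single cyclic vertex $v$;
* the remaining components of $\Gamma\setminus\operatorname{st}a$.

Each letter outside $\operatorname{st}a$ has a left and a right *end*, each lying at a terminal. In the second case these are $v^-,v^+$ for the letter $v$, and $v^+,v^-$ for $v^{-1}$. In the third case both ends lie at the component containing the letter.

Consider triples $(\theta,\chi,f)$ in which:

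* $\theta\in\operatorname{Aut}(G_a)$;
* $\chi\colon G_{\operatorname{lk}a}\to Z(G_a)$ is a homomorphism, trivial on $G_u$ unless $\operatorname{st}u\subseteq\operatorname{st}a$;
* $f$ is a function from the terminals to $G_a$.

Such a triple defines an element of $\mathbb A_k(G)$. It acts by $\theta$ on $G_a$ and by $m\mapsto m\chi(m)$ on $G_{\operatorname{lk}a}$. It sends a letter $y$ with ends at $p,q$ to $f(p)\,y\,f(q)^{-1}$, and it has $h_i=f(i)$. The defining relations of $G$ are preserved, and these elements form a group $\Omega_a$.

Two triples define the same element exactly when they differ by conjugating $\theta$ by some $h\in G_a$, in the sense $\theta\mapsto h\theta(\cdot)h^{-1}$, and replacing $f$ by $hf$. Hence we can always normalize $f$ to equal $1$ at one chosen terminal.

A vertex $a$ is *free* if it is cyclic and $\operatorname{lk}a\subseteq\operatorname{lk}b$ for some $b\ne a$. Every neighbor of $a$ is then adjacent to $b\notin\operatorname{st}a$, so $\chi$ is trivial.

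The *moves at $a$* are defined as follows.

* If $a$ is not free, they are all elements of $\Omega_a$.
* If $a$ is free, they are the finitely many elements with $\theta=\mathrm{id}$ for which $f$ takes values in a set $\{a^n,a^{n+1}\}$.

The finite group $P$ of *symmetries* is generated by the inversions of free vertices and by the graph automorphisms that preserve isomorphism types of vertex groups. It preserves length and conjugates moves to moves. The moves and symmetries generate a group containing every $\Omega_a$.

A *local group* at a non-free vertex $a$ is a subgroup of $\Omega_a$ obtained by requiring $f$ to be constant on a given set of terminals, and $\chi$ to be trivial on a given set of vertex groups.

### 2.3 The main lemma

A *Steinberg pair* is a pair $(A,B)$ of sets of moves at distinct vertices $a,b$ such that:

* each of $A,B$ is finite or a local group;
* $\alpha\beta\alpha^{-1}$ is a move at $b$ for all $\alpha\in A$ and $\beta\in B$;
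* if $A$ is infinite, then $\alpha B\alpha^{-1}=B$ for all $\alpha\in A$.

There are finitely many Steinberg pairs up to splitting finite sets into singletons and discarding those not needed below. Precisely, we use only the finitely many pairs listed in Lemmas 6.3 and 6.5. We use the following relations.

* **(R1)** Relations $\alpha\alpha'=\alpha''$ among moves at one vertex, the multiplication table of $P$, and the relations expressing $\pi\alpha\pi^{-1}$ as a move, for $\pi\in P$.
* **(R2)** The relations expressing $\alpha\beta\alpha^{-1}$ as a move, for these Steinberg pairs.
* **(R3)** The finitely many relations (6.3) among symmetries and moves at free vertices.

A *peak* is a triple $(W,\alpha,\beta)$, with $\alpha,\beta$ moves, such that $|\alpha W|\le|W|$ and $|\beta W|\le |W|$, with at least one inequality strict.

**Main Lemma 2.1.** *Every peak can be lowered. That is, $\beta\alpha^{-1}=\pi\gamma_r\cdots\gamma_1$ with $\pi\in P$, with each $\gamma_s$ a move, and with*
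$$|\gamma_s\cdots\gamma_1\alpha W|<|W|\qquad(0<s<r).$$
*Moreover, this identity follows from (R1)–(R3), applied only along lists of length at most $|W|$.*

## 3. Reduction to the vertex groups

Write the entries of $W$ as reduced words and fix a vertex $a$. Give the entry $(i,g,j)$ two additional ends, at $i$ and $j$. A *gap* is the possibly empty subword between two consecutive ends, using only letters in $\operatorname{st}a$. It runs from a terminal $p$ to a terminal $q$ and represents an element $gm$, with $g\in G_a$ and $m\in G_{\operatorname{lk}a}$. We call $g$ its *value*.

**Lemma 3.1.** *The element $\alpha=(\theta,\chi,f)$ of $\Omega_a$ acts on $W$ by replacing the value of each gap by*
$$f(p)^{-1}\theta(g)\chi(m)f(q).$$
*The resulting words are reduced. So $|\alpha W|_a$ is the total length of the new values, and $|\alpha W|_v=|W|_v$ for $v\ne a$.*

*Proof.* The formula follows from the definition. Letters at $a$ in different gaps remain separated. Suppose two letters $y,y'$ at $v\neq a$ can be combined in a new word, and choose such a pair innermost.

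If $v\in\operatorname{lk}a$, they could already be combined in the old word. Otherwise, every letter between them, apart from those at $a$, is at a neighbor of $v$. The function $\chi$ is trivial on the neighbors of $v$ that lie in $\operatorname{lk}a$, and the other neighbors of $v$ lie in its component of $\Gamma\setminus\operatorname{st}a$. If $v$ is cyclic then $y'=y^{-1}$. So each gap between $y$ and $y'$ has $p=q$ and $\chi(m)=1$. Its new value is trivial, hence so was its old value. Again the old word was not reduced. ∎

**Corollary 3.2.** *If $a\neq b$, $\alpha\in\Omega_a$, and both $\beta$ and $\alpha\beta\alpha^{-1}$ lie in $\Omega_b$, then*
$$|\alpha\beta W|=|\alpha W|+|\beta W|-|W|.$$

*Proof.* Lemma 3.1 gives $|\alpha\beta W|_b=|\beta W|_b$. Since $\alpha\beta=(\alpha\beta\alpha^{-1})\alpha$, it also gives $|\alpha\beta W|_a=|\alpha W|_a$. The other summands do not change. ∎

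**Proposition 3.3.** *Let $L$ be a local group at $a$, and suppose $G_a$ is free abelian or has trivial center. If all vertex groups have (O), then the orbit problem for $L$ on lists is solvable. If all vertex groups have (S), then the stabilizers of lists in $L$ are finitely presented.*

*Proof.* Property (O) solves the word problem in each vertex group, and hence in $G$.

Fix reduced words for $W$. By Lemma 3.1, the orbit $LW$ is the equivariant image of the orbit of the vector of gap values. A vector in this orbit that represents $W'$ has total length $|W'|_a$. So there are only finitely many candidates, and we can list them. It therefore suffices to solve the orbit problem for vectors. Likewise, the stabilizer of the vector has finite index in $L_W$.

Merge the terminals on which $f$ is required to be constant, leaving $t$ terminals. If $G_a$ has trivial center, then $\chi$ is trivial and $L=\mathbb A_t(G_a)$. The vector is then a list of arrows $(p,g,q)$ in $G_a$, so the hypothesis applies.

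Suppose $G_a=\mathbb Z^n$. Let $H$ be the free part of the product of the abelianizations of those vertex groups on which $\chi$ may be nontrivial. Let $T\le\mathbb Z^t$ consist of the vectors with coordinate sum zero. Encode each gap by the column
$$(g,\;m,\;q-p)\in\mathbb Z^n\oplus H\oplus T.$$
Then $L=\operatorname{GL}_n(\mathbb Z)\ltimes\operatorname{Hom}(H\oplus T,\mathbb Z^n)$ acts on the resulting integer matrix by left multiplication by block matrices $\left(\begin{smallmatrix}\theta&*\\0&I\end{smallmatrix}\right)$. This action has solvable orbit problem and finitely presented stabilizers [D, Propositions 3.2 and 3.3]. ∎

## 4. Applications

### 4.1 Peak reduction and orbits

*Proof of Theorem 1.4.* Use (R1) to push all symmetries to the left. If the sequence of lengths has a peak, lower one of greatest height $h$, and again push the symmetry to the left. This creates no peak above $h$ and decreases the number of terms equal to $h$. So the process terminates. A sequence without peaks has the stated form. ∎

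*Proof of Theorem 1.3 for (O).* Given $W$ and $W'$, consider all lists with the same base points as $W$ and length at most $\max(|W|,|W'|)$. There are finitely many. Join two of them when a move or symmetry takes one to the other. This graph is computable by Proposition 3.3. By Proposition 1.5 and Theorem 1.4, the lists $W$ and $W'$ are in the same orbit exactly when they are in the same component. ∎

### 4.2 Stabilizers

*Proof of Theorem 1.3 for (S).* We may assume $W$ has minimal length in its orbit. Let $\mathcal M$ be the finite set of lists of that length in the orbit. For a subgroup $L\le\mathbb A_k(G)$, let $L|\mathcal M$ be the groupoid with objects $\mathcal M$ whose morphisms are the elements of $L$ taking one object to another. It suffices to show that $\mathbb A_k(G)|\mathcal M$ is finitely presented. By Proposition 1.5 and Theorem 1.4, it is generated by the moves and symmetries between objects.

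**A complete set of relations.** Let $U$ be the list of the arrows $(1,x,1)$, for $x$ in our generating set of $G$, and the arrows $(1,1,i)$, for $1\le i\le k$. Always $|\xi U|\ge|U|$. Normalizing $h_1=1$, equality holds exactly when all $h_i=1$ and $\varphi$ permutes the generators. Such $\xi$ form a finite group $Q\supseteq P$.

Impose all instances of (R1)–(R3) within $\mathcal M$. Also impose finitely many relations presenting the finite groupoid generated by those generators that lie in $Q$.

Consider a word in the generators, starting at $W$, whose product is the identity. Choose $M$ larger than $|\xi U|$ for every partial product $\xi$. Let $\widetilde W$ consist of $U$ and $M$ copies of $W$. If $|\xi\widetilde W|$ is at most the greatest length of $\widetilde W$ along the word, then $\xi W\in\mathcal M$. So peak reduction with respect to $\widetilde W$ uses only the imposed relations.

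Since $\widetilde W$ has minimal length in its orbit, the resulting sequence of lengths is constant. All its partial products therefore lie in $Q$, and the word is trivial by the remaining relations.

**Finiteness.** By Proposition 3.3, $L|\mathcal M$ is finitely presented for every local group $L$. Thus finitely many generators and relations account for the moves at each vertex and the relations among them. The relations for conjugation by $P$ follow from their instances on these generators.

It remains to consider (R2). Let $(A,B)$ be one of our Steinberg pairs. Suppose $\alpha\in A$ and $\beta\in B$ both take $W'\in\mathcal M$ into $\mathcal M$. By Corollary 3.2, $\alpha\beta W'\in\mathcal M$, so the relation is a square within $\mathcal M$.

If $B$ is infinite, factor $\beta$ into generators of $B|\mathcal M$. Applying Corollary 3.2 at each step subdivides the square into squares for these generators. If $A$ is infinite, first subdivide in the same way using generators of $A|\mathcal M$; this is possible because $A$ normalizes $B$. So (R2) follows from (R1) and finitely many squares. ∎

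### 4.3 Hyperbolic vertex groups

*Proof of Theorems 1.1 and 1.2.* Replace each vertex by pairwise non-adjacent vertices carrying its Grushko factors. The vertex groups are now infinite cyclic or one-ended torsion-free hyperbolic. The latter have trivial center, are freely indecomposable and contain no $\mathbb Z^2$, so they are admissible.

We check (O) and (S) for such a group $H$; both are elementary for $\mathbb Z$. View a list as a graph on its base points, and use the $h_i$ to make the arrows of a spanning forest trivial. The list becomes a family of tuples, one for each component, each taken up to simultaneous conjugation. Thus (O) is the mixed Whitehead problem, which is solvable in $H$ [BV, DG].

The stabilizer maps onto the group of outer automorphisms acting by conjugation on each tuple. This group is virtually of type $F$ [GL, §3.1], and so is finitely presented. The kernel is a product of centralizers, each trivial, cyclic or equal to $H$. So (S) holds.

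Theorem 1.3 now gives (O) and (S) for $G$. Theorem 1.1 is (O) for the arrows $(i,g,i)$ with $g\in W_i$.

For Theorem 1.2, let $W$ consist of the arrows $(i,g,i)$, for $g$ in a finite generating set of $H_i$. Its stabilizer maps onto the required subgroup of $\operatorname{Out}(G)$, with kernel a quotient of $\prod_i C_G(H_i)$. This product is itself the stabilizer of the list obtained by adding the generators of $G$ at a new base point. Hence the kernel is finitely generated, and the subgroup of $\operatorname{Out}(G)$ is finitely presented. Its preimage in $\operatorname{Aut}(G)$ is an extension by the finitely presented group $G/Z(G)$. ∎

## 5. Generating automorphisms

In this section all vertex groups are admissible, and we do not merge cyclic vertices. The transvections and partial conjugations used below are products of moves and symmetries of the merged graph.

A *parabolic* subgroup is a conjugate of some $G_\Theta$. We use the following facts.

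1. If $G_\Theta$ lies in a conjugate of $G_{\Theta'}$, then $\Theta\subseteq\Theta'$, with equality of the two subgroups if $\Theta=\Theta'$. The centralizer of $G_\Theta$ is $Z(G_\Theta)\times G_N$, where $N$ consists of the vertices outside $\Theta$ adjacent to all of $\Theta$. The center $Z(G_\Theta)$ is generated by the cyclic vertices of $\Theta$ adjacent to all its other vertices. See [AM, §3].
2. Suppose $\Gamma$ has at least two vertices and is not a join. A subgroup lying in no proper parabolic subgroup is virtually cyclic or acylindrically hyperbolic [MO, Theorem 2.12]. In particular it is not a direct product of two infinite groups.
3. Call a component of $\Gamma$ *thick* unless it is a single cyclic vertex. The groups of the thick components are the non-cyclic Grushko factors of $G$. Indeed, an edge spans a freely indecomposable subgroup, and the subgroups of incident edges intersect nontrivially.
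4. An automorphism taking each vertex group to a conjugate of a vertex group is a product of partial conjugations and automorphisms permuting the vertex groups [GM].

**Lemma 5.1.** *Let $\varphi\colon G\to G'$ be an isomorphism of graph products of admissible groups, and let $v$ be a vertex. Either $\varphi(G_{\operatorname{lk}v})$ is parabolic, or $v$ is cyclic and $\varphi(G_{\operatorname{st}v})$ is parabolic.*

*Proof.* We induct on $|V|$, and may assume $\operatorname{lk}v\neq\varnothing$. Let $J$ be a maximal join containing $\operatorname{st}v$.

By (2), $\varphi(G_J)$ is conjugate into the group of a join or of an isolated vertex. In the latter case, (3) would identify that vertex group with the group of the component containing $J$, contradicting admissibility. So $\varphi(G_J)$ is conjugate into $G'_{J'}$ for a maximal join $J'$. Applying the same argument to $\varphi^{-1}$ and using (1), we see that it is conjugate to $G'_{J'}$. Thus we may assume that both graphs are joins.

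Write $G=Z\times F_1\times\dots\times F_r$, where $Z$ is the center and the $F_i$ come from the other irreducible join factors. Each $F_i$ is centerless and directly indecomposable, by (1), (2) and admissibility. Decompose $G'$ similarly. If $v$ lies in $Z$, then $G_{\operatorname{st}v}=G$ and we are done.

Suppose $v$ lies in $F_1$. A decomposition of a centerless group into directly indecomposable factors is unique. So, after renumbering, $\varphi(ZF_1)=Z'F_1'$. Taking centralizers shows that $\varphi$ takes $R=Z\times F_2\times\dots\times F_r$ to the corresponding subgroup $R'$. The groups $G_{\operatorname{lk}v}$ and $G_{\operatorname{st}v}$ both contain $R$. Apply the inductive hypothesis to the induced isomorphism $F_1=G/R\to G'/R'=F_1'$. ∎

*Proof of Proposition 1.5.* The $h_i$ can be changed arbitrarily by moves, so it suffices to treat $\varphi\in\operatorname{Aut}(G)$. Say that $v$ is *straight* if $\varphi(G_v)$ is conjugate to a vertex group. We make the vertices straight in order of non-increasing valence, without spoiling those already straight. Then (4) finishes the proof.

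Let $v$ be the next vertex. After composing with an inner automorphism, Lemma 5.1 gives two cases.

**Case 1: $v$ is cyclic and $\varphi(G_{\operatorname{st}v})=G_\Theta$.** The center of $G_{\operatorname{st}v}$ has a basis consisting of the cyclic vertices $z$ with $\operatorname{st}z\supseteq\operatorname{st}v$. It maps onto $Z(G_\Theta)$, which also has a basis of vertices.

The $z$ with strictly larger star are straight. Retracting onto $Z(G_\Theta)$ shows that they map to basis elements or their inverses. So some automorphism of $Z(G_{\operatorname{st}v})$ fixes these $z$ and takes the other basis elements to the preimages of the remaining basis elements of $Z(G_\Theta)$. Extended by the identity, it is a product of adjacent transvections and inversions. Precomposing with it straightens $v$ and all cyclic vertices with the same star.

**Case 2: $\varphi(G_\Lambda)=G_{\Lambda'}$, where $\Lambda=\operatorname{lk}v$.** Let $N$ and $N'$ be as in (1) for $\Lambda$ and $\Lambda'$. Killing $G_\Lambda$ and $G_{\Lambda'}$ gives an isomorphism
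$$\bar\varphi\colon G_{V\setminus\Lambda}\to G_{V\setminus\Lambda'}.$$
Comparing centralizers gives $\bar\varphi(G_N)=G_{N'}$, and a homomorphism $\chi\colon G_N\to Z(G_\Lambda)$ with
$$\varphi(x)=\bar\varphi(x)\,\varphi(\chi(x))\qquad(x\in G_N).$$
The vertex $v$ is isolated in $N$. Every vertex generating $Z(G_\Lambda)$ has star containing $\operatorname{st}v$.

If $v$ is not cyclic, then (3) and admissibility show that $\bar\varphi(G_v)$ is conjugate to a vertex group. Precomposing with the product of moves $x\mapsto x\chi(x)^{-1}$ on $G_v$ straightens $v$.

Suppose $v$ is cyclic. Let $E$ be the set of cyclic vertices with link $\Lambda$. Then
$$G_N=F(E)\ast\mathop{\ast}_Y G_{N\cap Y},$$
where $Y$ runs over the thick components of $V\setminus\Lambda$. There is a similar decomposition of $G_{N'}$, with free basis $E'$.

By (3), $\bar\varphi$ matches the groups $G_Y$ with conjugates of the groups $G_{Y'}$. By the normal form in free products, a nontrivial intersection of $G_{N'}$ with a conjugate of $G_{Y'}$ is conjugate in $G_{N'}$ to $G_{N'\cap Y'}$. So $\bar\varphi$ also matches the nontrivial groups $G_{N\cap Y}$ with conjugates of the nontrivial $G_{N'\cap Y'}$. Hence there is an automorphism $\psi$ of $G_N$ that acts by a conjugation on each $G_{N\cap Y}$ and takes $E$ to $\bar\varphi^{-1}(E')$.

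By Fouxe-Rabinovitch's generating theorem (see [Gi]), $\psi$ agrees on $E$ with a product of automorphisms of the following kinds:

* conjugation of one factor $G_{N\cap Y}$ by an element of another factor or of $E^{\pm1}$;
* left or right multiplication of one element of $E$ by an element of a factor or by another element of $E^{\pm1}$;
* permutations and inversions of $E$.

To apply that theorem with freely indecomposable factors, replace each nontrivial factor by its product with $\mathbb Z/2$ and extend $\psi$ using the same conjugators. Factor automorphisms and factor permutations normalize the group generated by the listed automorphisms and fix $E$, so they can be discarded. Then project back.

Each listed automorphism extends to a product of moves and symmetries of $G$; for the first kind, conjugate all of $Y$. These extensions fix $G_\Lambda$ and only conjugate the vertex groups outside $E$. After precomposing, we have $\bar\varphi(E)=E'$. Removing $\chi$ as before straightens all of $E$. ∎

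## 6. Peak reduction

We now prove Main Lemma 2.1, for arbitrary finitely generated vertex groups satisfying $(\ast)$. Let $(W,\alpha,\beta)$ be a peak, with $\alpha$ a move at $a$ and $\beta$ a move at $b$. The conclusion is symmetric in $\alpha$ and $\beta$.

For a set $X$ of nodes of a finite multigraph, let $c(X)$ be the number of edges with exactly one endpoint in $X$. Counting edges gives
$$c(X\cap Y)+c(X\cup Y)\le c(X)+c(Y).\tag{6.1}$$

### 6.1 Basic cases

Suppose $a$ is free. Its *Whitehead graph* has as nodes the terminals at $a$ and two nodes $a^-,a^+$, which receive the ends of the letters $a^{\pm1}$ as in Section 2.2. Delete the letters in $\operatorname{lk}a$ from $W$, and draw an edge for each pair of consecutive ends.

For a set $Y$ of nodes containing $a^-$ but not $a^+$, let $[Y,a]$ be the move with $f=a$ on the terminals in $Y$ and $f=1$ elsewhere. We use the same notation for the complement of $Y$. Every move at $a$ has this form.

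A gap from $p$ to $q$ with value $a^n$ acquires the exponent $n-\mathbf 1_Y(p)+\mathbf 1_Y(q)$. Checking $n>0$, $n=0$ and $n<0$ shows that its absolute value is the gap's contribution to $c(Y)$. So
$$|[Y,a]W|-|W|=c(Y)-|W|_a.\tag{6.2}$$

**Lemma 6.1.** *If $a=b$, the peak can be lowered.*

*Proof.* If $a$ is not free, then $\beta\alpha^{-1}$ is a move. Otherwise write $\alpha=[Y,a]$ and $\beta=[Z,a]$, with $a^-\in Y\cap Z$. By (6.1) and (6.2), one of $[Y\cap Z,a]$ and $[Y\cup Z,a]$ strictly shortens $W$. It differs from each of $\alpha$ and $\beta$ by a move, because the sets are nested. ∎

**Lemma 6.2.** *Let $(\alpha',\beta')$ belong to a Steinberg pair at $a,b$, with $\alpha'\alpha^{-1}$ and $\beta'\beta^{-1}$ moves at $a$ and $b$. Suppose that:*

* *$|\alpha'W|\le|\alpha W|$ and $|\beta'W|\le|\beta W|$;*
* *$\alpha'=\alpha$ or $|\alpha'W|<|W|$;*
* *$\beta'=\beta$ or $|\beta'W|<|W|$.*

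*Then the peak can be lowered.*

*Proof.* Use the path
$$\alpha W,\quad \alpha'W,\quad \alpha'\beta'W,\quad \beta'W,\quad \beta W,$$
omitting the first or last step if it is the identity. Each step is a move. The middle list is shorter than $W$ by Corollary 3.2. The relations used are two triangles from (R1) and one square from (R2). ∎

**Lemma 6.3.** *If $a$ and $b$ are adjacent, then the moves at $a$ with $\chi$ trivial on $G_b$, together with all moves at $b$, form a Steinberg pair. Consequently the peak can be lowered.*

*Proof.* Let $\alpha$ fix $G_b$, and write $\alpha^{-1}=(\theta',\chi',f')$ and $\beta=(\theta,\chi,f)$. If $\chi$ is trivial on $G_a$, the two moves commute. This includes the case that $b$ is free.

Otherwise $\operatorname{st}a\subseteq\operatorname{st}b$, so each terminal $t$ at $b$ determines a terminal $\bar t$ at $a$. For a letter $y$ outside $G_b$, write $\alpha^{-1}(y)=uyu'$ with $u,u'\in G_a$ when $y\notin G_a$. Then $\alpha\beta\alpha^{-1}$ sends $y$ to $\chi(u)\beta(y)\chi(u')$. It sends $y\in G_a$ to $y\chi(\theta'y)$.

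Thus $f(t)$ is replaced by $\chi(f'(\bar t))f(t)$. In $\operatorname{lk}b$, new central factors arise only at $a$, at vertices on which $\chi'$ is nontrivial, and at cyclic singleton components of $\Gamma\setminus\operatorname{st}a$. Each of these vertices has star contained in $\operatorname{st}b$. So $\alpha\beta\alpha^{-1}\in\Omega_b$.

By $(\ast)$, at least one move in the peak fixes the vertex group of the other. Apply Lemma 6.2 with $\alpha'=\alpha$ and $\beta'=\beta$. ∎

### 6.2 Trimming along a cut

From now on, $a$ and $b$ are distinct and non-adjacent. Put $\Lambda=\operatorname{lk}a\cap\operatorname{lk}b$. Moves at either vertex fix $G_\Lambda$, because a neighbor of $b$ cannot have star contained in $\operatorname{st}a$, and vice versa.

The components of $\Gamma\setminus\Lambda$ containing neither $a$ nor $b$ give terminals at both vertices. Let $S$ consist of these terminals and the base points.

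Divide the remaining vertices of $\Gamma\setminus\Lambda$ into $D_b$, the component of $b$ in $\Gamma\setminus\operatorname{st}a$, and the rest, $D_a$. Then $D_a$ lies in the component of $a$ in $\Gamma\setminus\operatorname{st}b$. Indeed, it consists of $\operatorname{st}a\setminus\Lambda$ and of components of $\Gamma\setminus\operatorname{st}a$ that avoid $\operatorname{st}b$ and have a neighbor in $\operatorname{lk}a\setminus\Lambda$.

We form one graph for the two vertices. Its nodes are $S$, together with *$a$-nodes* and *$b$-nodes*.

* If $D_a$ is the single cyclic vertex $a$, we say that $a$ is *split*, and the $a$-nodes are $a^-,a^+$. Otherwise there is one $a$-node, which receives all ends of letters in $D_a$.
* The $b$-nodes are defined in the same way from $D_b$.

Delete the letters in $\Lambda$ from $W$ and draw an edge for each pair of consecutive ends.

Each $b$-node determines a terminal at $a$, and each $a$-node determines a terminal at $b$. If $a$ is split, then $a$ is free and this graph is its Whitehead graph. The same holds for $b$.

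Let $o$ be a $b$-node and let $o\in X\subseteq S\cup\{o\}$. For $\alpha=(\theta,\chi,f)$, define $\alpha^X$ by changing $f$ to the constant $f(o)$ on $X$. Both $\alpha^X$ and $\alpha^X\alpha^{-1}$ are moves, even when $a$ is free. We define $\beta^X$ in the same way when $o$ is an $a$-node.

**Lemma 6.4 (Trimming).** *Suppose $c(X)\le c(X')$ whenever $o\in X'\subseteq X$. Then $|\alpha^XW|\le|\alpha W|$. If the assumed inequality is strict for every proper subset $X'$, then either $\alpha^X=\alpha$ or $|\alpha^XW|<|\alpha W|$. The same statements hold for $\beta$.*

*Proof.* Put $h(s)=|f(o)^{-1}f(s)|$ for $s\in X$. We compare the two lengths using Lemma 3.1.

An edge with both endpoints $s,s'$ in $X$ is an entire gap, and it contains only letters from $\Lambda$. Its value under $\alpha$ has length
$$|f(s)^{-1}f(s')|\ge|h(s)-h(s')|.$$
Its value under $\alpha^X$ is trivial.

For any other gap, the triangle inequality bounds the increase in length by the sum of $h$ over its ends in $X$. The ends involved correspond to edges leaving $X$.

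Set $X_t=\{s\in X:h(s)\le t\}$. Summing over gaps, and then counting each edge one level $t$ at a time, gives
$$
|\alpha^XW|-|\alpha W|
\le\sum_{\substack{\text{edges }ss'\\ s\in X,\ s'\notin X}}h(s)
-\sum_{\substack{\text{edges }ss'\\ s,s'\in X}}|h(s)-h(s')|
=\sum_{t\ge0}\bigl(c(X)-c(X_t)\bigr).
$$
Every term on the right is nonpositive. If $\alpha^X\neq\alpha$, then $X_0$ is a proper subset of $X$, which gives the strict statement. ∎

**Lemma 6.5.** *The following are Steinberg pairs.*

1. *Suppose neither vertex is split, and let $X$ be a set of nodes containing the $b$-node but not the $a$-node. Take the moves at $a$ whose function is constant on $X$, and the moves at $b$ whose function is constant on the complement of $X$.*
2. *Suppose $a$ is split, $p$ is an $a$-node, and $p\in Y\subseteq S\cup\{p\}$. Take the single move $[Y,a]$, and the moves at $b$ whose function is constant on $Y$.*

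*Proof.* In (1), normalize both constants to $1$. The first move fixes $G_{D_b}$ and the second fixes $G_{D_a}$. Each end at a node of $S$ is affected by at most one of them. So they commute.

In (2), we may choose the generator so that $p=a^-$. Let $\beta$ have function $g$, normalized to be $1$ on $Y$, and put $h=g(a^+)$. Then $\beta(a)=ah^{-1}$, while $\alpha=[Y,a]$ fixes $G_{D_b}$.

At a left end lying in $Y\cap S$, the successive applications of $\alpha^{-1}$, $\beta$ and $\alpha$ produce the multipliers $a^{-1}$, $ha^{-1}$ and $h$. Right ends and base points behave in the same way. So $\alpha\beta\alpha^{-1}$ is obtained from $\beta$ by changing $g$ to $h$ on $Y\cap S$. No new values of $g$ appear, so it is a move. ∎

### 6.3 Lowering the remaining peaks

*Proof of Main Lemma 2.1.* By Lemmas 6.1 and 6.3, we may assume that $a$ and $b$ are distinct and non-adjacent.

**Case 1: neither vertex is split.** By symmetry, assume $|\beta W|<|W|$. Among the sets of nodes containing the $b$-node but not the $a$-node, choose $X$ with $c(X)$ minimal, and minimal under inclusion subject to that. Let $X^c$ be its complement, and put
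$$\alpha'=\alpha^X,\qquad \beta'=\beta^{X^c}.$$
Lemma 6.4 gives $|\beta'W|\le|\beta W|<|W|$. It also gives either $\alpha'=\alpha$ or $|\alpha'W|<|\alpha W|$. Lemmas 6.5(1) and 6.2 lower the peak.

**Case 2: $a$ is split, and $\alpha=[Y,a]$ for a set $Y$ containing no $b$-node.** Let $p$ be the $a$-node in $Y$. Choose $X$ minimizing $c(X)$ subject to $p\in X\subseteq S\cup\{p\}$. Take $X$ maximal under inclusion among the minimizers if $|\beta W|<|W|$, and minimal otherwise. Put
$$\alpha'=[X\cap Y,a],\qquad \beta'=\beta^X.$$
By (6.1),
$$c(X\cap Y)\le c(Y)+c(X)-c(X\cup Y)\le c(Y).$$
So $|\alpha'W|\le|\alpha W|$. Lemma 6.4 gives $|\beta'W|\le|\beta W|$.

If $|\beta W|<|W|$, the maximality of $X$ makes the last displayed inequality strict unless $Y\subseteq X$, in which case $\alpha'=\alpha$. Otherwise $|\alpha W|<|W|$, and the minimality of $X$ gives either $\beta'=\beta$ or $|\beta'W|<|\beta W|$. In both situations Lemmas 6.5(2) and 6.2 apply.

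**Case 3: the remaining peaks.** We may exchange the two vertices and complement the sets defining moves. So Case 2 covers everything else unless both vertices are split, $\alpha=[Y,a]$, $\beta=[Z,b]$, and each of $Y,Z$ separates both $a^-$ from $a^+$ and $b^-$ from $b^+$.

The moves $[Z,a]$ and $[Y,b]$ are then defined. By (6.2),
$$|[Z,a]W|+|[Y,b]W|=|\alpha W|+|\beta W|<2|W|.$$
By symmetry, assume $|[Z,a]W|<|W|$. Lemma 6.1 lowers the peak $(W,\alpha,[Z,a])$.

Choose the generators so that $a^-,b^-\in Z$. Let $\pi$ be the symmetry with $a\mapsto b$ and $b\mapsto a^{-1}$. Let $\delta$ be the move at $b$ whose function equals $b$ on $(Z\cap S)\cup\{a^+\}$ and $1$ elsewhere. Then
$$[Z,b]\,[Z,a]^{-1}=\pi\delta.\tag{6.3}$$
Indeed, both sides send $a$ to $ba$ and $b$ to $a^{-1}$, and both put the multiplier $a^{-1}$ at the terminals in $Z\cap S$. Appending $\delta$ and $\pi$ to the path supplied by Lemma 6.1 lowers the original peak.

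In every case we used only (R1)–(R3), and only along lists of length at most $|W|$. ∎
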